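# Heterogeneous Coefficients, Simultaneity, and Exclusive Instruments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rank condition tells economists which coefficients of a linear simultaneous equations model are identified. It assumes that all units share the same coefficients. We find its counterpart when every coefficient varies across units and their dependence is unrestricted. The distribution of a coefficient is identified if some instrument moves its regressor and no other regressor in the same equation. Otherwise not even its mean is identified, at any population with a continuous density. The criterion covers every pattern of exclusion restrictions, with or without feedback. In particular, in an unrestricted system of three or more equations no average structural coefficient is identified, however many instruments are available. We also give necessary and sufficient conditions for identifying the joint distribution of coefficients from one equation, of coefficients from distinct equations, and of all slopes. With two equations, the dependence between supply and demand elasticities is locally unrestricted by the data.

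## 1 Introduction

Work with instrumental variables often aims at an average response, such as the mean price elasticity across markets or the mean peer effect across groups. Many applications have several endogenous variables, and their responses differ from unit to unit.

To see the difficulty, start with one regressor and one instrument:

$$X=a_0+aZ,\qquad Y=b_0+bX. \tag{1}$$

All four coefficients are random and independent of $Z$. A unit change in $Z$ displaces $(X,Y)$ by $(a,ab)$, and the data reveal the distribution of this displacement. Its slope is $b$, so the distribution of $b$ is identified (Masten, 2018).

With two regressors, the structural equation is a plane. Locating a plane takes two displacements of the *same* unit. A cross-section gives the distribution of each displacement, and of each linear combination of them, but not their joint distribution. To our knowledge, it has remained open which structural coefficients can still be identified. This includes the basic case of three simultaneous equations with one instrument each.

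We answer the question for every linear system. Call an instrument *exclusive* for a regressor in an equation if it moves that regressor and no other regressor of the equation, directly or through other variables. A coefficient with an exclusive instrument has an identified distribution. A coefficient without one has a distribution that can be locally reshaped without changing the data.

Our method comes from Munroe, Newton and Shah (2026). They show that an instrument does not identify the arithmetic mean elasticity when selection into treatment is unrestricted. They perturb the coefficient density by a directional derivative of a compactly supported function, which a Radon projection cannot detect. Their direction varies with the value of the regressor. In a fully specified system, one perturbation must be invisible at all values at once. We build it from products and determinants of such derivatives, taken along the paths of the system.

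The remainder of this section gives an example and reviews earlier work. Section 2 sets out the model and the main theorem. Section 3 applies it to three familiar designs. Section 4 treats joint distributions, and Section 5 concludes. Proofs are in the appendix.

### 1.1 Motivating Example: Substitutes or Complements

Demand for a good depends on its own price and on a second price:

$$\log q=\varepsilon_1\log p_1+\varepsilon_2\log p_2 .$$

There are two cost shifters, $z_1$ and $z_2$. Each market draws an angle $\omega$ uniformly from $[0,2\pi)$, independently of the shifters. Fix $r=4/5$ and a sign $\sigma\in\{1,-1\}$, and let

$$\log p_1=(1+r\cos\omega)z_1-\sigma r\sin\omega\; z_2,\qquad \log p_2=z_2,$$

$$\varepsilon_1=-2+\frac{r\sin\omega}{1+r\cos\omega},\qquad \varepsilon_2=\sigma\,\frac{r(r+\cos\omega)}{1+r\cos\omega}.$$

Substitution shows that $(\log p_1-z_1,\ \log q+2\log p_1)$ is the vector $r(z_1,\sigma z_2)$ rotated by $\omega$. It is therefore uniform on the circle of radius $r|z|$, whichever sign we choose. The two economies generate the same data at every value of the shifters.

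Yet $\mathbb E[\varepsilon_2]=\sigma(1-\sqrt{1-r^2})=0.4\,\sigma$. On average the goods are substitutes in one economy and complements in the other. Two-stage least squares gives a cross-price elasticity of zero in both.

The own-price elasticity has the same distribution in the two economies. The reason is that $z_1$ moves only $p_1$, whereas $z_2$ moves both prices.

### 1.2 Related literature

Koopmans, Rubin and Leipnik (1950) develop the rank condition for constant coefficients. Foygel, Draisma and Drton (2012) give graphical conditions for constant coefficients under covariance restrictions. The study of systems with random coefficients goes back to Hurwicz (1950), Kelejian (1974) and Hahn (2001).

Masten (2018) is the closest earlier work. He shows that the joint distribution of all unobservables is not identified. With two equations, he identifies the marginal distribution of each coefficient on an endogenous variable. His identification results for larger systems impose a linear-in-means structure. Our positive results extend his use of ratios of reduced-form coefficients. Our negative results settle the unrestricted system with more than two equations, and the joint distribution of the two feedback coefficients.

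Hoderlein, Holzmann and Meister (2017) study the triangular model with one endogenous regressor. They show that identification fails for the other coefficients of the outcome equation, even for their means. Our criterion recovers this pattern, extends it to every system, and applies at every continuous density.

Heckman and Vytlacil (1998) and Masten and Torgovitsky (2016) identify average coefficients by restricting first-stage heterogeneity. Angrist, Graddy and Imbens (2000) interpret instrumental variables estimands in a heterogeneous market. Bhuller and Sigstad (2024) do so for multiple treatments. We ask what any procedure can learn.

Recovering random coefficients from projections follows Beran and Millar (1994). Botosaru and Powell (2026) give null-space conditions for identifying their moments in short panels. The simplest operator we use is the ultrahyperbolic operator of John (1938). Identities between products of derivatives with matching row and column indices are familiar from Gelfand, Zelevinsky and Kapranov (1989). We prove the identities we need directly.

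## 2 Model

### 2.1 Primitives

Let $\mathcal N=\{1,\dots,N\}$ index the endogenous variables $W_a$. A disjoint finite set $\mathcal K$ indexes the instruments $W_k=Z_k$. We count exogenous controls as instruments, and also the constant $Z_0=1$.

Equation $a$ has a known set of regressors $\mathrm{pa}(a)\subset(\mathcal N\setminus\{a\})\cup\mathcal K$, which includes the constant:

$$W_a=\sum_{b\in \mathrm{pa}(a)}\gamma_{ab}W_b,\qquad a\in\mathcal N. \tag{2}$$

The intercept $\gamma_{a0}$ is the usual error term, and the other coefficients are *slopes*. All coefficients are random. We collect them in a vector $\theta$ with distribution $\mu$.

The *diagram* has an arrow $b\to a$ whenever $b\in\mathrm{pa}(a)$. Its *tail* is $b$ and its *head* is $a$. Directed cycles are allowed. We say that $s$ *reaches* $b$ if $s=b$ or a directed path leads from $s$ to $b$.

Let $\Gamma$ be the $N\times N$ matrix of coefficients on endogenous variables. When $I-\Gamma$ is invertible, (2) has a reduced form $W=\Pi(\theta)Z$. For instruments $k,l$ we set $\Pi_{lk}=\mathbf 1\{l=k\}$.

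If $k$ does not reach $b$, then $\Pi_{bk}=0$. If it does, $\Pi_{bk}$ is a nonzero rational function of $\theta$, as one sees by keeping only the coefficients on one path. Define

$$\Theta=\{\theta:\ \det(I-\Gamma)\ne0,\ \text{and }\Pi_{bk}(\theta)\neq0\text{ whenever }k\in\mathcal K\text{ reaches }b\}.$$

This set is open and its complement has Lebesgue measure zero.

**Assumption 2.1 (Exogenous variation).** The coefficients $\theta$ are independent of $Z$. The support of the nonconstant instruments has nonempty interior.

**Definition 2.2 (Identification).** A distribution $\mu$ is *admissible* if $\mu(\Theta)=1$ and $\mathbb E\exp(c\|\Pi(\theta)\|)<\infty$ for some $c>0$. Two admissible distributions are *observationally equivalent* if they give $(W,Z)$ the same distribution. A feature is *identified at $\mu$* if it is shared by all distributions observationally equivalent to $\mu$.

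We maintain Assumption 2.1 and admissibility throughout. The tail condition allows the instruments to have small support.

We call $\mu$ *diffuse* if it dominates a positive multiple of Lebesgue measure on some nonempty open set $O\subset\Theta$. Every distribution with a continuous density is diffuse.

**Definition 2.3 (Exclusive instruments).** The *rivals* of an arrow $j\to i$ are the members of $\mathrm{pa}(i)\setminus\{j\}$. An instrument is *exclusive* for $j\to i$ if it reaches $j$ and reaches no rival.

### 2.2 Results

**Theorem 2.4 (Identification within an equation).** *Fix an equation $i$.*

*(a) Let $J\subset\mathrm{pa}(i)$. If every arrow $j\to i$ with $j\in J$ has an exclusive instrument, the joint distribution of $(\gamma_{ij})_{j\in J}$ is identified at every admissible $\mu$.*

*(b) Suppose $j\to i$ has no exclusive instrument and $\mu$ is diffuse on $O$. Write $\mu_{ij}$ for the distribution of $\gamma_{ij}$. Every nonzero value that $\gamma_{ij}$ takes on $O$ lies in an open interval $I$ with the following property. For every $\rho\in C_c^\infty(I)$ with $\int\rho=0$, and all sufficiently small $|\tau|$, there is an observationally equivalent distribution under which $\gamma_{ij}$ has distribution*

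$$\mu_{ij}+\tau\rho(\gamma)\,d\gamma .$$

Proof in Section A.4.

Choosing $\rho$ with $\int\gamma\rho(\gamma)\,d\gamma\neq0$ changes the mean. This gives the counterpart of the rank condition.

**Corollary 2.5 (Average coefficients).** *Suppose $\mu$ is diffuse and $\mathbb E|\gamma_{ij}|<\infty$. Then $\mathbb E[\gamma_{ij}]$ is identified if and only if $j\to i$ has an exclusive instrument.*

Thus the mean is no easier to identify than the entire distribution. The criterion depends only on the diagram, and one graph search per instrument checks it. Part (b) is unaffected by the support of $Z$, because the two populations agree at every value of the instruments.

For intuition, consider the restriction that equation $a$ places on a point $w$. Raising $\gamma_{ab}$ shifts its residual in proportion to $w_b$. Differentiation in $\gamma_{ab}$ therefore acts like a product $t_aw_b$, where $t_a$ stands for shifting that residual. This is the relation behind the null-space lemma of Munroe, Newton and Shah (2026).

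Products of these derivatives obey identities that hold at every $w$, such as

$$(t_1w_2)(t_2w_1)=(t_1w_1)(t_2w_2).$$

Each identity gives an invisible perturbation. When no instrument is exclusive, the paths to the rivals supply an identity whose perturbation changes the distribution of $\gamma_{ij}$.

## 3 Discussion

We now apply the criterion to three common designs. In each, $\mu$ is diffuse and the means under discussion are finite.

**Example 3.1 (Simultaneous equations).** Suppose $N\ge2$, every endogenous variable reaches every other, and every instrument appears in some equation. Each instrument then reaches all endogenous variables. Hence $\gamma_{ij}$ is identified, in mean or in distribution, exactly when two conditions hold:

- $j$ is the only endogenous regressor in equation $i$;
- some instrument is excluded from equation $i$.

The leading case is

$$W_i=\gamma_{i0}+\sum_{j\ne i}\gamma_{ij}W_j+\beta_iZ_i,\qquad i=1,\dots,N. \tag{3}$$

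With constant coefficients, (3) generically satisfies the rank condition for every $N$. With random coefficients and $N=2$, we recover Masten's identification of the distributions of $\gamma_{12}$ and $\gamma_{21}$. With $N\geq3$, no coefficient has an identified mean. Adding further excluded instruments does not change this.

**Example 3.2 (Several endogenous regressors).** An outcome depends on $X_1,\dots,X_d$, and each $X_j$ has a first stage in instruments excluded from the outcome equation. The mean coefficient on $X_j$ is identified exactly when some instrument enters the first stage of $X_j$ and no other first stage. If $d\geq2$ and every instrument enters every first stage, none of these means is identified.

This affects the choice of instruments. With constant coefficients, an instrument that moves several regressors is useful, since we can subtract their contributions. With random coefficients, the subtraction would have to be done unit by unit.

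**Example 3.3 (Mediation).** A treatment $X$ affects $Y$ directly and through a mediator $R$. There are instruments $Z_1\to X$ and $Z_2\to R$. The instrument $Z_1$ is exclusive for $X\to R$, and $Z_2$ is exclusive for $R\to Y$. The total effect $\Pi_{YZ_1}/\Pi_{XZ_1}$ also has an identified distribution, by Lemma A.1.

However, any instrument that reaches $X$ also reaches $R$. The average direct effect is therefore not identified, and neither is the average indirect effect. Identifying the distribution of each link in a chain does not identify the mean of their product.

## 4 Joint Identification

Theorem 2.4 settles joint identification within an equation: at a diffuse $\mu$, the joint distribution is identified exactly when the marginals are. Across equations, more is needed.

**Theorem 4.1 (Coefficients from distinct equations).** *Let $J$ be a set of arrows with distinct heads. Consider the condition*

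> *(E) For every nonempty $J'\subset J$, some instrument reaches the tail of an arrow in $J'$ and reaches no rival of any arrow in $J'$.*

*If (E) holds, the joint distribution of the coefficients on $J$ is identified at every admissible $\mu$. If it fails, that distribution is not identified at any diffuse $\mu$.*

Proof in Section A.5.

Condition (E) lets us order the instruments so that each one isolates some remaining coefficients without disturbing the rest. Together, Theorems 2.4 and 4.1 decide whether any given pair of coefficients has an identified joint distribution.

The two feedback coefficients in a supply and demand system fail (E). The next result shows how little the data say about their dependence.

**Proposition 4.2 (Supply and demand).** *Let $N=2$, with arrows $1\to2$ and $2\to1$, and let $\mu$ be diffuse on $O$. Every value of $(\gamma_{12},\gamma_{21})$ on $O$ lies in an open rectangle $Q$ with the following property. Let $\rho\in C_c^\infty(Q)$ integrate to zero in each variable separately. For all sufficiently small $|\tau|$, adding $\tau\rho(x,y)\,dx\,dy$ to the distribution of $(\gamma_{12},\gamma_{21})$ is consistent with the data.*

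Proof in Section A.6.

In particular, the covariance of the two coefficients is not identified. This matters for tax incidence and deadweight loss, which are nonadditive functions of the two elasticities in each market.

Finally, we characterise the systems in which all slopes are jointly identified. An *undirected cycle* is a cycle that ignores the directions of the arrows. Two opposite arrows count as a cycle of length two.

**Theorem 4.3 (All slopes).** *Delete the constant from the diagram. At a diffuse $\mu$, the joint distribution of all slopes is identified if and only if*

1. *there is no undirected cycle, and*
2. *every endogenous variable with an outgoing arrow is reached by a remaining instrument.*

*These conditions are sufficient at every admissible $\mu$.*

Proof in Section A.7.

## 5 Conclusion

When all coefficients of a linear system are heterogeneous, the rank condition no longer describes what instruments identify. A coefficient needs an instrument that moves its regressor and none of that regressor's rivals. With such an instrument its entire distribution is identified. Without one, its mean is not.

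Three questions remain. For sets containing several coefficients from one equation together with coefficients from others, Theorem 4.1 gives a necessary condition through their subsets, but we have a full characterisation only for the set of all slopes. We have not computed sharp bounds for unidentified means. Lastly, restrictions that rule out diffuse distributions, such as constant first-stage slopes, can restore identification. It would be useful to know the weakest restrictions that do so.

## A Proofs

### A.1 What the data reveal

For $z\in\mathbb R^{\mathcal K}$, write $V(z)=\Pi(\theta)z$. Thus $V_k(z)=z_k$ for instruments, and $V(z)$ solves (2). Here $z_0$ need not equal one.

**Lemma A.1.** *The distribution of $V(z)$ is identified for every $z$.*

*Proof.* Take two observationally equivalent distributions. By independence, they give $V(z)$ the same distribution for almost every $z$ under the law of $Z$. By continuity, this holds throughout the support of $Z$.

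Each mixed moment of $V(z)$ is a homogeneous polynomial in $z$. The two versions of this polynomial agree on a relatively open subset of $\{z_0=1\}$, so they agree everywhere. Finally, $V(z)$ has a finite exponential moment, so its moments determine its distribution. ∎

We also use the Cramér–Wold device in the following form. If the distribution of $(L,s'G)$ is identified for a dense set of vectors $s$, then so is the distribution of $(L,G)$. This follows from continuity of the joint characteristic function.

### A.2 Invisible perturbations

We give each equation a free scale. Introduce variables $m_{ab}$ for $a\in\mathcal N$ and $b\in\mathrm{pa}(a)\cup\{a\}$, and put

$$\ell_a(w)=\sum_b m_{ab}w_b,\qquad \gamma_{ab}=-m_{ab}/m_{aa}.$$

The system (2) becomes $\ell_a(w)=0$ for all $a$. We call the variables $(m_{ab})_b$ *row $a$*. Let $M=(m_{ab})_{a,b\in\mathcal N}$, with absent entries equal to zero, and let $D=1/\det M$. We work on

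$$\Omega=\{m:\ m_{aa}>0\text{ for all }a,\ \theta(m)\in\Theta\}.$$

The pair $(\theta,(m_{aa})_a)$ is a smooth coordinate system on $\Omega$. Functions of $\theta$ are regarded as functions of $m$.

Write $\partial_{ab}=\partial/\partial m_{ab}$. Let $P=\sum_\alpha c_\alpha(m)\partial^\alpha$ be a differential operator with smooth coefficients on an open set $U\subset\Omega$. Its *symbol* is the polynomial in $(t,w)$ obtained by replacing every $\partial_{ab}$ with $t_aw_b$.

**Lemma A.2 (Null operators).** *Let $B\subset\mathcal N$, possibly empty. Suppose $P$ has no derivatives in the rows of $B$. Suppose also that, for every $m\in U$, its symbol vanishes whenever $\ell_a(w)=0$ for all $a\in B$. Then the following hold.*

*(i) For every $z$ and every smooth function $f$ of the endogenous variables, $P[Df(V(z))]=0$. In particular, $P[D]=0$.*

*(ii) For each $\Psi\in C_c^\infty(U)$, there is a signed measure $\nu$ with a smooth density, compactly supported in $\theta(U)$, such that for all smooth $\varphi$,*

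$$\int\varphi\,d\nu=\int\Psi\,P[D\varphi]\,dm. \tag{A1}$$

*If $\mu$ is diffuse on $O\supset\theta(U)$, then $\mu+\tau\nu$ is admissible and observationally equivalent to $\mu$ for all sufficiently small $|\tau|$.*

*Proof.* Fix $z$. For $\xi\in\mathbb R^N$, let $w(m,\xi)$ solve $\ell_a(w)=\xi_a$ for all $a$, with $w_k=z_k$ for instruments. Define

$$g_f(m,\xi)=D(m)\,f(w(m,\xi)).$$

Then $g_f(m,0)=Df(V(z))$. Differentiating the linear system gives $\partial_{ab}w=-w_b\,\partial_{\xi_a}w$. We also have $\partial_{ab}D=-D\,\partial_{\xi_a}w_b$. Indeed, both sides equal $-D(M^{-1})_{ba}$ if $b$ is endogenous, and both vanish otherwise. Combining these facts,

$$\partial_{ab}\,g_f=-\partial_{\xi_a}\,g_{w_bf}. \tag{A2}$$

At a fixed $m$, define a linear functional on polynomials in $(t,w)$ by

$$\mathcal L\big(t^\alpha q(w)\big)=(-\partial_\xi)^\alpha g_{qf}(m,\xi)\big|_{\xi=0}.$$

Iterating (A2) shows that $P[Df(V(z))]$ is $\mathcal L$ applied to the symbol of $P$.

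The symbol vanishes on the linear subspace $\{\ell_a=0,\ a\in B\}$, so it can be written as $\sum_{a\in B}\ell_a(w)q_a(t,w)$. It does not involve $t_b$ for $b\in B$, so we may set those variables to zero in every $q_a$. Now

$$\sum_bm_{ab}\,g_{w_bqf}=\xi_a\,g_{qf}.$$

Hence $\mathcal L(t^\alpha\ell_aq)=0$ whenever $\alpha_a=0$. This proves (i).

For (ii), let $P^*$ be the formal adjoint of $P$. Take $\nu$ to be the image of $D\,(P^*\Psi)\,dm$ under $m\mapsto\theta(m)$. Integration by parts gives (A1), and integrating out the variables $m_{aa}$ gives a smooth, compactly supported density.

By (i), $\int f(V(z))\,d\nu=0$ for all $f$ and $z$. In particular, $\nu$ has total mass zero. Its density is bounded and supported in $O$, so $\mu+\tau\nu$ is a probability measure for small $|\tau|$. Compact support in $\Theta$ preserves admissibility. The distribution of $V(z)$ is unchanged for every $z$. ∎

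### A.3 Operators built from paths

For $A\subset\mathcal N$, put $\Lambda_A=\prod_{a\in A}\partial_{aa}$. Its symbol is $\pi_A=\prod_{a\in A}t_aw_a$.

Consider arrows $s=a_0\to a_1\to\dots\to a_r\to h$, where $r\geq0$ and $a_1,\dots,a_r$ are distinct members of $A$. Their *path operator relative to $A$* is

$$\partial_{ha_r}\Big(\prod_{l=1}^r\partial_{a_la_{l-1}}\Big)\Lambda_{A\setminus\{a_1,\dots,a_r\}}. \tag{A3}$$

Collecting factors shows that its symbol is $t_hw_s\pi_A$.

Now let $J$ be a nonempty set of arrows with distinct heads. Write $H$ for the set of heads and $j(h)$ for the tail at $h$. Suppose that

$$\text{every instrument that reaches a tail of }J\text{ also reaches a rival of an arrow in }J. \tag{A4}$$

Define three sets:

- $S$ is the set of variables that reach a rival of an arrow in $J$;
- $A=S\cap\mathcal N$;
- $B$ is the set of variables outside $S\cup H$ that reach a tail of $J$.

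By (A4), $B$ contains no instrument. Every tail, and every regressor of an equation in $B$, lies in $B\cup S\cup H$. Let $M_{BB}$ be the submatrix of $M$ indexed by $B$. Where $\det M_{BB}\neq0$, we can solve the equations in $B$ for the variables in $B$. This gives

$$w_{j(h)}=\sum_{s\in S\cup H}c_{hs}w_s\qquad\text{whenever }\ell_a(w)=0\text{ for all }a\in B. \tag{A5}$$

The $c_{hs}$ are rational functions of the rows in $B$ alone. If $j(h)\in S\cup H$, we take $c_{hs}=\mathbf 1\{s=j(h)\}$.

Next we assign to each $s\in S\cup H$ a head $\eta(s)\in H$ and an operator $E_s$.

- If $s\in S$, choose a shortest directed path from $s$ to a rival. Let $\eta(s)$ be the head of an arrow in $J$ for which it is a rival, and append the arrow from that rival to $\eta(s)$. The variables on the shortest path after $s$ are distinct and lie in $A$. Let $E_s$ be the path operator relative to $A$.
- If $s\in H\setminus S$, put $\eta(s)=s$ and $E_s=\partial_{ss}\Lambda_A$.

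In both cases $E_s$ has symbol $t_{\eta(s)}w_s\pi_A$. For $h,h'\in H$, define

$$T_{hh'}=\mathbf 1\{h=h'\}\,\partial_{h\,j(h)}\Lambda_A-\sum_{s:\ \eta(s)=h'}c_{hs}E_s. \tag{A6}$$

These operators differentiate only rows in $A\cup H$, while their coefficients depend only on rows in $B$. They therefore commute, and $\det T$ is well defined.

**Lemma A.3.** *Under (A4), the operator $\det T$ satisfies the hypotheses of Lemma A.2 wherever $\det M_{BB}\ne0$.*

*Proof.* It has no derivatives in the rows of $B$. The symbol of $T_{hh'}$ is $\pi_At_{h'}u_{hh'}$, where

$$u_{hh'}=\mathbf 1\{h=h'\}w_{j(h)}-\sum_{s:\ \eta(s)=h'}c_{hs}w_s .$$

The symbol of $\det T$ is thus a multiple of $\det u$. When the equations in $B$ hold, (A5) says that every row of $u$ sums to zero. Hence $\det u=0$. ∎

### A.4 Proof of Theorem 2.4

**Part (a).** For each $j\in J$, choose an exclusive instrument $k(j)$. These instruments are distinct. Set $z_{k(j)}=s_j\neq0$ and all other components of $z$ to zero. Write $L_j=\Pi_{jk(j)}$, which is nonzero almost surely.

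By exclusivity, $V_j(z)=s_jL_j$ for $j\in J$, and $V_b(z)=0$ for every other $b\in\mathrm{pa}(i)$. Therefore

$$V_i(z)=\sum_{j\in J}s_j\gamma_{ij}L_j .$$

Lemma A.1 identifies the distribution of $(L,s'G)$, where $G_j=\gamma_{ij}L_j$. The Cramér–Wold device identifies that of $(L,G)$, and hence that of $(G_j/L_j)_{j\in J}$.

**Part (b).** Condition (A4) holds for $J=\{j\to i\}$. Use the sets of Section A.3, and put $A'=A\setminus\{i\}$.

*Step 1: Choose the operator.* If $i\notin S$, then $A'=A$. Take the single entry of (A6),

$$P=(\partial_{ij}-c_{ii}\partial_{ii})\Lambda_{A'}-\sum_{s\in S}c_{is}E_s .$$

Lemma A.3 shows that Lemma A.2 applies.

If $i\in S$, take a shortest path from $i$ to a rival and append the arrow back to $i$. Its intermediate variables are distinct members of $A'$. Let $E$ be its path operator relative to $A'$, and take

$$P=\partial_{ii}\Lambda_{A'}-E .$$

This operator has symbol zero, so Lemma A.2 applies with $B=\emptyset$.

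In both cases,

$$P=(c\,\partial_{ij}+c'\partial_{ii})\Lambda_{A'}+P_1,$$

where $(c,c')=(1,-c_{ii})$ in the first case and $(c,c')=(0,1)$ in the second. Every term of $P_1$ has exactly one derivative in row $i$, and it is $\partial_{ib}$ for a rival $b$.

*Step 2: Apply it to a function of $\gamma_{ij}$.* Only $\partial_{ij}$ and $\partial_{ii}$ act on $\gamma_{ij}$, and

$$\partial_{ij}\gamma_{ij}=-1/m_{ii},\qquad \partial_{ii}\gamma_{ij}=-\gamma_{ij}/m_{ii}.$$

The product rule and $P[D]=0$ give

$$P[D\varphi(\gamma_{ij})]=\chi\,\varphi'(\gamma_{ij}),\qquad \chi=-\frac{c+c'\gamma_{ij}}{m_{ii}}\,\Lambda_{A'}D. \tag{A7}$$

Fix a nonzero value $\gamma^*$ taken by $\gamma_{ij}$ on $O$. Consider the point with $m_{aa}=1$ for all $a$, $m_{ij}=-\gamma^*$, and all other entries zero. There $\det M_{BB}=1$, $c_{ii}=0$ and $\Lambda_{A'}D=\pm1$. So $\chi\neq0$ at this point in both cases.

It follows that $\chi$ and $\det M_{BB}$ restrict to nonzero rational functions on the hyperplane $m_{ij}=-\gamma^*m_{ii}$. They are therefore both defined and nonzero at some $m^*\in\Omega$ on this hyperplane with $\theta(m^*)\in O$.

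*Step 3: Choose the perturbation.* Use the coordinates $(\gamma_{ij},y)$, where $y$ lists the other coefficients and the $m_{aa}$. Take a product neighbourhood $U=I\times Y$ of $m^*$, with $I$ an interval, such that $\theta(U)\subset O$ and neither $\chi$ nor $\det M_{BB}$ vanishes on $U$.

Given $\rho$, put $\Phi(\gamma)=\int_{-\infty}^\gamma\rho$. Since $\int\rho=0$, we have $\Phi\in C_c^\infty(I)$. Choose $\zeta\in C_c^\infty(Y)$ with integral one, and define $\Psi\in C_c^\infty(U)$ by

$$\Psi\chi\,dm=-\Phi(\gamma_{ij})\,\zeta(y)\,d\gamma_{ij}\,dy .$$

By (A1) and (A7),

$$\int\varphi(\gamma_{ij})\,d\nu=-\int\Phi\varphi'=\int\rho\varphi .$$

Thus the $\gamma_{ij}$ marginal of $\nu$ has density $\rho$. Lemma A.2(ii) completes the proof. ∎

### A.5 Proof of Theorem 4.1

**Sufficiency.** Put $J_1=J$. Given a nonempty $J_r$, use (E) to choose an instrument $k_r$ that reaches a tail of $J_r$ and no rival of an arrow in $J_r$. Obtain $J_{r+1}$ by removing the arrows whose tails $k_r$ reaches. The process ends after finitely many steps, and the chosen instruments are distinct.

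Let $z(\epsilon)$ have component $\epsilon^r$ at $k_r$ and zeros elsewhere. Suppose $j\to i$ is removed at step $r$. None of $k_1,\dots,k_{r-1}$ reaches $j$, and none of $k_1,\dots,k_r$ reaches one of its rivals. For each $\theta\in\Theta$, therefore,

$$V_j(z(\epsilon))=\epsilon^r\Pi_{jk_r}+O(\epsilon^{r+1}),\qquad V_i(z(\epsilon))=\gamma_{ij}V_j(z(\epsilon))+O(\epsilon^{r+1}).$$

Define a ratio to be zero when its denominator vanishes. Since $\Pi_{jk_r}\neq0$, the ratios $V_i/V_j$ converge almost surely to $\gamma_{ij}$ as $\epsilon\to0$, simultaneously for all arrows in $J$. Their joint distribution is identified for each $\epsilon$ by Lemma A.1. So is its weak limit.

**Necessity.** It suffices to show that a subset violating (E) has an unidentified joint distribution. We may thus assume (A4). Let $P=\det T$, and write

$$n=|H|,\qquad n_0=|A\cap H|,\qquad \gamma_h=\gamma_{h\,j(h)},\qquad \varphi_\lambda=\exp\Big(\lambda\sum_{h\in H}\gamma_h\Big).$$

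The function $\varphi_\lambda^{-1}P[D\varphi_\lambda]$ is a polynomial in $\lambda$ whose coefficients are rational in $m$. We compute its top coefficient.

Only the derivatives $\partial_{h\,j(h)}$ and $\partial_{hh}$, for $h\in H$, produce a power of $\lambda$. To leading order they contribute $-\lambda/m_{hh}$ and $-\lambda\gamma_h/m_{hh}$, respectively.

For $s\in S$, the operator $E_s$ has one derivative in each row of $A$, and one further derivative with respect to a rival's coefficient. It thus has at most $n_0$ factors that produce $\lambda$. Every other term of (A6) has exactly $n_0+1$ such factors. The coefficient of $\lambda^{n(n_0+1)}$ is consequently

$$\prod_{h\in H}\Big(\frac{-1}{m_{hh}}\Big)\ \prod_{h\in A\cap H}\Big(\frac{-\gamma_h}{m_{hh}}\Big)^{n}\ \det\Big(\mathbf 1\{h=h'\}-\mathbf 1\{h'\notin S\}\,c_{hh'}\gamma_{h'}\Big)_{h,h'\in H}\ \big(\Lambda_{A\setminus H}\big)^nD .$$

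Each factor is a nonzero rational function. The determinant equals one when all $\gamma_h$ vanish. At $M=I$, the last factor equals $\pm(n!)^{|A\setminus H|}$.

We can therefore choose $m^*\in\Omega$ with $\theta(m^*)\in O$ at which this coefficient and $\det M_{BB}$ are both nonzero. For some $\lambda$, we then have $P[D\varphi_\lambda](m^*)\neq0$. Take a nonzero $\Psi\geq0$ supported sufficiently near $m^*$. By (A1), $\int\varphi_\lambda\,d\nu\neq0$.

Since $\varphi_\lambda$ depends only on the coefficients on $J$, the perturbation changes their joint distribution. By Lemmas A.2 and A.3, it leaves the data unchanged. ∎

### A.6 Proof of Proposition 4.2

The operator $P=\partial_{12}\partial_{21}-\partial_{11}\partial_{22}$ has symbol zero, so Lemma A.2 applies. Write $x=\gamma_{12}$ and $y=\gamma_{21}$, so that $D=1/[m_{11}m_{22}(1-xy)]$.

Expand $P[D\varphi(x,y)]$ by the product rule. The coefficient of $\varphi$ is $P[D]=0$. The coefficient of $\varphi_x$ is

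$$(\partial_{12}x)(\partial_{21}D)-(\partial_{11}x)(\partial_{22}D)=-\frac{m_{12}D^2}{m_{11}}+\frac{m_{12}D^2}{m_{11}}=0 .$$

The coefficient of $\varphi_y$ vanishes by symmetry. What remains is

$$P[D\varphi]=\frac{D(1-xy)}{m_{11}m_{22}}\,\varphi_{xy}=\frac{\varphi_{xy}}{(m_{11}m_{22})^2}.$$

Take a product neighbourhood $U$ with $\theta(U)\subset O$, whose $(x,y)$ factor is a rectangle $Q$ around the given value. Put

$$\Phi(x,y)=\int_{-\infty}^x\int_{-\infty}^y\rho .$$

Because $\rho$ integrates to zero in each variable, $\Phi\in C_c^\infty(Q)$. As in Step 3 of Section A.4, choose $\Psi$ so that the $(x,y)$ marginal of $\Psi(m_{11}m_{22})^{-2}dm$ has density $\Phi$. Then

$$\int\varphi\,d\nu=\int\Phi\,\varphi_{xy}=\int\rho\,\varphi .$$

Lemma A.2(ii) gives the result. ∎

### A.7 Proof of Theorem 4.3

**Necessity.** Suppose condition 2 fails at $j$, and take an arrow $j\to i$. The only instrument that reaches $j$ is the constant, which is itself a rival. Theorem 2.4(b) applies.

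Suppose instead that there is an undirected cycle. Orient it, and let $J$ be the set of its arrows that point forwards, choosing the orientation so that $J$ is nonempty. These arrows have distinct heads. We verify (A4), after which Theorem 4.1 applies. Let $k$ be an instrument that reaches a tail of $J$.

If every arrow points forwards, a path from $k$ first enters the cycle from a regressor outside the cycle. That regressor is a rival.

Otherwise, the tail lies on a maximal forward run $a_0\to\dots\to a_r$. There are two possibilities.

- If $k$ reaches $a_0$, follow the maximal backward run that also starts at $a_0$. It ends at the head of a forward arrow. The tail of its last arrow is a rival of that forward arrow, and $k$ reaches it.
- If $k$ does not reach $a_0$, let $a_l$ be the first variable on the run that it reaches. Then $k$ reaches a regressor of equation $a_l$ other than $a_{l-1}$. This is a rival of $a_{l-1}\to a_l$.

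**Sufficiency.** Set $z_0=0$ throughout, so that $V(z)$ solves (2) without intercepts. The diagram has no directed cycle. Number the endogenous variables so that every arrow between them goes from a lower to a higher number. Let $R_n$ be the vector of slopes in equations $n+1,\dots,N$.

We show by downward induction on $n$ that the distribution of

$$(V_1(z),\dots,V_n(z),R_n)$$

is identified for every such $z$. The case $n=N$ is Lemma A.1, and the case $n=0$ is the conclusion we want.

Assume the claim for some $n\geq1$. Let $j_1,\dots,j_r$ be the nonconstant regressors of equation $n$. If there are none, the step is immediate. Otherwise, consider the diagram on the nonconstant instruments and the variables $1,\dots,n-1$. By condition 1, the $j_l$ lie in distinct connected components $C_1,\dots,C_r$ of this diagram.

Multiply the instruments in $C_l$ by $s_l\neq0$, for each $l$. This multiplies $V_b$ by $s_l$ for $b\in C_l$, and leaves the variables in the other components unchanged. It turns $V_n$ into $\sum_ls_l\gamma_{nj_l}V_{j_l}(z)$. Undoing the known rescalings, we identify the distribution of

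$$\Big(V_1(z),\dots,V_{n-1}(z),\ R_n,\ \sum_ls_l\gamma_{nj_l}V_{j_l}(z)\Big).$$

By the Cramér–Wold device, we can replace the last sum by the vector $(\gamma_{nj_l}V_{j_l}(z))_l$.

By condition 2 and admissibility, each $V_{j_l}$ is almost surely a nonzero linear function of the nonconstant instruments. Fubini's theorem shows that, for Lebesgue almost every value of these instruments, every $V_{j_l}(z)$ is nonzero almost surely. For such $z$, division identifies the distribution of $(V_1(z),\dots,V_{n-1}(z),R_{n-1})$. Continuity in $z$ extends this to every $z$ with $z_0=0$, which completes the induction. ∎
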